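\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\best}{top}

\begin{document}
\title[Hiring from a pool: short proofs and a correction]
{Hiring from a pool of workers:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Public employers often fill vacancies over several rounds from one ranked
pool of candidates, subject to a minority quota. Abizada and B\'o showed that
sequential adjusted minority reserves is the only rule that meets the quota
and is minority fair after every round, and the only aggregation independent
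rule that has these properties in a single round. We give a short, direct
proof of both characterizations. The axioms and the rule each lead to the
same two inclusions, from which the set of workers hired can be read off. We
then show that their theorem on several institutions sharing a pool is false
as stated. We repair it by strengthening one axiom, and give a short proof
of the corrected characterization.
\end{abstract}
\maketitle

\section{Introduction}

A public competition typically produces a list of candidates that stays in
use for a year or more. The employer returns to the list whenever vacancies
appear, without knowing how many will follow. If a share of the jobs is
promised to a minority group, then the promise has to be kept after every
round, and no appointment can be undone later.

\citet{AB}, henceforth AB, solve this problem with a rule called
\emph{sequential adjusted minority reserves}.\footnote{We follow the
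statements and numbering of the arXiv version of December 2020. We have not
compared it with the journal text.} Their main contribution is a pair of
characterizations of that rule, their Theorems 1 and 2. Their argument first
verifies, by contradiction, that the rule is minority fair. It then excludes
the existence of two admissible sets of equal size, through cases on the
supply of minority workers, the composition of the two sets, and the scores
of two workers on which they differ. An induction on rounds gives the second
characterization.

Our proof uses one condition throughout. Suppose that $q$ workers are hired
and that the minority share is $m$. Call the best $\lceil mq\rceil$ minority
workers \emph{protected}, and call a hired worker \emph{envied} if someone
who was not hired has a higher score. The condition is
\[
\text{envied}\ \subseteq\ \text{protected}\ \subseteq\ \text{hired}.
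\]
It determines the outcome: hire the protected workers and fill the other
positions by score. It is a restatement of the axioms. And the rule satisfies
it, because reserved positions go to protected workers and the holder of an
open position is never envied. No two solutions have to be compared, and
neither rounding nor a shortage of minority workers needs a separate case.

Sections \ref{sec:rules} and \ref{sec:objectives} set out the model, and
section \ref{sec:SA} states the characterizations. In section
\ref{sec:multiple} we turn to AB's Theorem 3, their main result for multiple
institutions, which asserts that three axioms force all institutions to
follow one ranking. That statement cannot be proved as it stands: it fails
when each institution alternates between women and men. We prove a corrected
version. Section \ref{sec:conclusion} concludes. The proofs, which use no
outside results, are in the appendix.

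\subsection{Related literature}

The model, the rule, the axioms of sections \ref{sec:rules} and
\ref{sec:objectives}, and the characterizations in section \ref{sec:SA} are
due to AB. Theirs is the only earlier proof of these characterizations that
we know of, and we know of no earlier correction of their Theorem 3.

For a single round, choice by minority reserves comes from \citet{HYY} and
was axiomatized by \citet{EY}. \citet{SY} characterize a more general reserve
rule through the absence of justified envy. The static part of our argument
is in substance the case of their result with one category and one protected
trait, and we borrow the language of envy from this literature. What we add
is a form of the static condition that can be checked directly on a process
with any number of rounds.

Growing numbers of positions have also been studied elsewhere. When every
round has one vacancy, AB's rule is the greedy ranking procedure of
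\citet{FAIR} with a different table of minimum counts; see also \citet{CSV}.
\citet{DDY} study choice rules whose selections expand with capacity.
\citet{KE} study the rosters with which Indian university departments assign
successive posts to groups. Our counterexample gives each institution a
roster of that kind.

\section{Rules and aggregation independence}\label{sec:rules}

The pool is a finite set $W$ of workers with distinct scores $s_w$. For
$X\subseteq W$, let $\best_k(X)$ be the $k$ best workers in $X$ by score, or
all of $X$ if $|X|<k$.

Given a set $X$ of available workers, a set $A$ of earlier hires and a number
$q\le|X|$, a \textbf{rule} $\varphi$ selects a set $\varphi(X,A,q)\subseteq X$
of $q$ workers. A \textbf{sequence of hires} is a list
$\lambda=\langle q_1,\dots,q_t\rangle$ of nonnegative integers. As in AB, its
total is at most $|W|$. Its outcome is $\varphi(W,\lambda)=A_t$, where
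\[
A_0=\emptyset,\qquad
A_k=A_{k-1}\cup\varphi(W\setminus A_{k-1},A_{k-1},q_k).
\]

\begin{defn}\label{def:AI}
A rule is \textbf{aggregation independent} if
$\varphi(W,\langle a,b\rangle)=\varphi(W,\langle a+b\rangle)$ for all $W$ and
all sequences $\langle a,b\rangle$.
\end{defn}

AB state this axiom for an arbitrary initial set of earlier hires. The weaker
form above suffices for uniqueness, and Remark \ref{rem:history} shows that
their rule also satisfies the stronger one.

\section{Compositional objectives}\label{sec:objectives}

Let $M\subseteq W$ be the set of minority workers, of any size, and write
$\omega(H)=|H\cap M|$. Fix a minority ratio $m\in[0,1]$ and put
$r(q)=\lceil mq\rceil$. The proofs use only that
\begin{equation}\label{eq:r}
r(0)=0\qquad\text{and}\qquad r(q+1)-r(q)\in\{0,1\}.
\end{equation}

\begin{defn}
A set $H\subseteq W$ of $q$ workers \textbf{respects minority rights} if
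$\omega(H)\ge\min\{r(q),|M|\}$.
\end{defn}

\begin{defn}\label{def:fair}
A set $H\subseteq W$ of $q$ workers is \textbf{minority fair} if, whenever
$x\in W\setminus H$, $y\in H$ and $s_x>s_y$:
\begin{itemize}
\item[(i)] $x$ and $y$ are not both in $M$, nor both in $W\setminus M$;
\item[(ii)] it is not the case that $x\in M$ and $y\notin M$;
\item[(iii)] if $x\notin M$ and $y\in M$, then $\omega(H)\le r(q)$.
\end{itemize}
\end{defn}

Taken together, the three conditions say that every such pair has
$x\notin M$, $y\in M$ and $\omega(H)\le r(q)$.\footnote{AB write
$\omega(H)/q\le m$ in (iii), and treat quantities such as $mq$ as integers in
their main text. Our condition is the same when $mq$ is an integer and weaker
otherwise, so our uniqueness statements imply theirs. Rounding is needed for
existence: if $0<m<1$, $q=1$, $M\neq\emptyset$ and the best worker is not in
$M$, the unrounded condition contradicts minority rights.}

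A rule has either of these properties if all of its outcomes
$\varphi(W,\lambda)$ do. It has the \textbf{static} version of the property
if all of its one-round outcomes $\varphi(W,\langle q\rangle)$ do.

\section{Sequential adjusted minority reserves}\label{sec:SA}

Write $Q_k=q_1+\dots+q_k$. The \textbf{sequential adjusted minority reserves}
rule $\varphi^{SA}$ begins each round by making up any shortfall from the
cumulative quota.\footnote{The appendix relates this description to the
formulas printed in AB.}

\begin{quote}
\textbf{Round $k\ge1$.} Fill the $q_k$ positions one at a time. If fewer than
$r(Q_k)$ minority workers have been hired so far, counting all rounds, and a
minority worker is available, the position is \emph{reserved} and goes to the
best available minority worker. Otherwise it is \emph{open} and goes to the
best available worker.
\end{quote}

For $q$ positions, define the set of \textbf{protected} workers and the
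outcome of static \textbf{minority reserves} by
\[
R_q=\best_{r(q)}(M),\qquad
C_q=R_q\cup\best_{q-|R_q|}(W\setminus R_q).
\]
The following results contain AB's Theorems 1 and 2, their converses, and
AB's Corollary 1.

\begin{thm}\label{thm:dynamic}
A rule $\varphi$ respects minority rights and is minority fair if and only if
$\varphi(W,\lambda)=\varphi^{SA}(W,\lambda)$ for all $W$ and $\lambda$.
Moreover, $\varphi^{SA}(W,\lambda)=C_q$ whenever $\lambda$ has total $q$.
\end{thm}

\begin{thm}\label{thm:static}
A rule $\varphi$ respects static minority rights, is static minority fair and
is aggregation independent if and only if
$\varphi(W,\lambda)=\varphi^{SA}(W,\lambda)$ for all $W$ and $\lambda$.
\end{thm}

\begin{cor}\label{cor:reserves}
An aggregation independent rule that agrees with minority reserves on every
one-round sequence agrees with $\varphi^{SA}$ on every sequence.
\end{cor}

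\section{Multiple institutions}\label{sec:multiple}

Now let a set $I$ of at least three institutions share the pool $W$. A
\textbf{plural sequence of hires} is a list
$\Lambda=\langle(i_1,q_1),\dots,(i_t,q_t)\rangle$ with total at most $|W|$.
Initially nobody is hired, and in round $k$ a rule assigns $q_k$ available
workers to institution $i_k$. Following AB, an institution's choice may
depend on the past only through the set of available workers and the set of
its own earlier hires. We call this assumption \textbf{locality}. Let
$H(\Lambda)$ be the set of all workers hired in $\Lambda$.

\begin{defn}
A rule satisfies
\begin{itemize}
\item \textbf{common top} if $H(\langle(j,1)\rangle)$ is the same for all
$j\in I$;
\item \textbf{permutation independence} if reordering the rounds of $\Lambda$
never changes $H(\Lambda)$;
\item \textbf{aggregation independence} if, after any plural sequence, the
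two rounds $(i,a),(i,b)$ give $i$ the same workers as the round $(i,a+b)$.
\end{itemize}
It is \textbf{single priority} if there is a strict ranking of $W$ such that,
in every round of every plural sequence, the workers hired are the highest
ranked among those available.
\end{defn}

AB's Theorem 3 states that the three axioms characterize the single priority
rules. They impose aggregation independence from every initial matching, and
their formal definition of single priority constrains only the rounds that
come after two different institutions have hired. The next example satisfies
this stronger hypothesis and violates even this weaker conclusion.

\begin{example}\label{ex:counter}
Let $W=\{w_1,\dots,w_n\}$ with $n\ge4$. Each institution numbers its own
positions $1,2,3,\dots$, continuing the count across rounds, and fills them
in that order. An odd position goes to the available worker with the smallest
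index, and an even position to the one with the largest index.

This rule is local, and splitting a round has no effect, whatever the initial
matching. Common top holds with $w_1$. If each institution $i$ hires $n_i$
workers in total, the workers hired are the first $\sum_i\lceil n_i/2\rceil$
and the last $\sum_i\lfloor n_i/2\rfloor$ on the list. Permutation
independence therefore holds too.

Let $i,j,k$ be distinct institutions. After $\langle(i,1),(j,1)\rangle$, the
available workers are $w_3,\dots,w_n$. If the next round is $(i,1)$, then
$w_n$ is hired. If it is $(k,1)$, then $w_3$ is hired. No ranking produces
both choices.
\end{example}

To interpret the example, list the women from best to worst, followed by the
men from worst to best. Until one group runs out, each institution alternates
between the best available woman and the best available man. On rounds of
even size this is the New South Wales rule of AB's section 6.3. The three
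axioms continue to hold if each institution follows its own fixed pattern of
women and men, as long as every pattern starts with a woman. They are thus
compatible with quotas that differ across institutions.

The gap in AB's proof concerns sequences in which only one institution
hires.\footnote{The base of their induction covers two hires by two different
institutions. In case (i) of the induction step, however,
$\Lambda_1=\langle i_1,i_3\rangle$ leads to
$\Lambda_1^b=\langle i_1,i_1\rangle$, and the induction assumption is then
applied to $\Lambda_1^b$.} It is enough to extend common top to those
sequences.

\begin{defn}
A rule satisfies \textbf{persistent common top} if, for each $i\in I$ and
$0\le q<|W|$, the set $H(\langle(i,q),(j,1)\rangle)$ is the same for all
$j\in I$.
\end{defn}

Thus, while only one institution has hired, all institutions agree on who
comes next. Common top is the case $q=0$.

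\begin{thm}\label{thm:multiple}
Persistent common top, aggregation independence and permutation independence
hold together exactly for the single priority rules. Among rules whose
choices depend on the past only through the set of available workers, common
top may replace persistent common top.
\end{thm}

\section{Conclusion}\label{sec:conclusion}

Both characterizations of sequential adjusted minority reserves follow from
one description of a fair outcome: all protected workers are hired, and no
other hire is envied. With several institutions, AB's axioms leave room for
different quotas. They force a common ranking once the institutions are also
required to agree on the next worker after any run of hires by one of them.

\section*{Appendix}

\subsection*{Formal description of the rule}

Subject to availability, $\varphi^{SA}$ reserves
$\max\{\lceil mQ_k\rceil-\omega(A_{k-1}),0\}$ positions in round $k$. This is
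the rule as AB describe and use it in the proof of their Theorem 1. Up to
rounding, it is also their formula for the later rounds of French Policy 2,
which they identify with $\varphi^{SA}$ in the proof of their Proposition 2.

The two formulas that they print for $\varphi^{SA}$ itself have to be
corrected to this one, since neither respects minority rights if read
literally. Take $m=1/2$ and many workers of each group. The formula in their
section 5 multiplies the missing proportion by $q_k$ instead of $Q_k$. If the
minority workers have the lowest scores, it hires only three of them in
$\langle4,4\rangle$. The formula in their appendix deducts the same earlier
hire in several rounds. If two minority workers have the highest scores and
the others the lowest, it hires only two of them in $\langle2,2,2\rangle$.

\subsection*{Proofs}

\subsubsection*{Proof of Theorem \ref{thm:dynamic}}

For a set $H\subseteq W$ of $q$ workers, let $E(H)$ be the set of its
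\emph{envied} members, those outscored by some worker in $W\setminus H$.
Consider the condition
\begin{equation}\tag{$*$}\label{eq:star}
E(H)\subseteq R_q\subseteq H.
\end{equation}
It says that $H$ contains $R_q$ and that the rest of $H$ outscores everyone
left out. So it holds for $H=C_q$ and for no other set of $q$ workers. It
remains to show that the outcome of $\varphi^{SA}$ satisfies \eqref{eq:star},
and that \eqref{eq:star} is equivalent to the two axioms.

\medskip\noindent\emph{The rule satisfies \eqref{eq:star}.}
Minority workers are hired in order of score. Hence a position in round $k$
is reserved exactly when a member of $R_{Q_k}$ is available, and it then goes
to such a member. By \eqref{eq:r}, $R_0$ is empty and $R_{Q_k}$ adds at most
$q_k$ workers to $R_{Q_{k-1}}$. Inductively, all of $R_{Q_k}$ is hired by the
end of round $k$, which gives $R_q\subseteq H$. The holder of an open
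position outscores everyone who is never hired. An envied worker therefore
holds a reserved position, and lies in some $R_{Q_k}\subseteq R_q$.

\medskip\noindent\emph{The axioms imply \eqref{eq:star}.}
By (i), $H\cap M=\best_{\omega(H)}(M)$, and by minority rights this set
contains $R_q$. If $y$ is envied, minority fairness gives $y\in M$ and
$\omega(H)\le r(q)$, so $y\in\best_{\omega(H)}(M)\subseteq R_q$.

\medskip
This already proves AB's Theorem 1. The last step gives its converse.

\medskip\noindent\emph{Condition \eqref{eq:star} implies the axioms.}
Minority rights follow from $R_q\subseteq H$. Let $x\notin H$ outscore
$y\in H$. Then $y\in R_q\subseteq M$. The minority workers above $y$ are in
$R_q\subseteq H$, so $x\notin M$. The minority workers outside $R_q$ are
below $y$, hence below $x$, and would be envied if hired. So $H\cap M=R_q$
and $\omega(H)\le r(q)$. \hfill$\square$

\subsubsection*{Proof of Theorem \ref{thm:static} and Corollary
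\ref{cor:reserves}}

A rule sees the past only through the set of workers hired. Under aggregation
independence we may therefore merge the first two rounds repeatedly, which
gives $\varphi(W,\lambda)=\varphi(W,\langle q\rangle)$ for $\lambda$ with
total $q$. This set is $C_q=\varphi^{SA}(W,\lambda)$: in the theorem because
the static axioms imply \eqref{eq:star}, and in the corollary by assumption.
Conversely, the outcome $C_q$ satisfies both axioms and depends on $\lambda$
only through $q$. \hfill$\square$

\begin{rem}\label{rem:history}
The rule is aggregation independent from any set $A$ of earlier hires, even
one that it would not have produced. Started from $A$, with $A$ counted both
in the total and among those hired so far, it acts on the available workers
as it does from the empty history, with $r$ replaced by
\[
r_A(q)=\min\bigl\{q,\ \max\{r(|A|+q)-\omega(A),\,0\}\bigr\}.
\]
The truncations change no decision, because the number of new minority hires
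before any position of round $k$ is between $0$ and $Q_k-1$. Since $r_A$
satisfies \eqref{eq:r}, the proof of Theorem \ref{thm:dynamic} shows that the
outcome depends on the sequence only through its total.
\end{rem}

\subsubsection*{Proof of Theorem \ref{thm:multiple}}

Under a single priority rule, the $n$th position filled always goes to the
$n$th worker in the ranking, so all the axioms hold.

For the converse, aggregation independence lets us split every round into
single hires. We write a sequence of single hires as a word in the alphabet
$I$, with $i^c$ denoting $c$ copies of $i$. We show by induction on
$n\le|W|$ that all words of length $n$ hire the same set $T_n$. The $n$th
hire is then always the unique worker in $T_n\setminus T_{n-1}$, and this
order is the required ranking.

The case $n=0$ is trivial and $n=1$ is common top, so let $n\ge2$. By the
induction assumption, all words of length $n$ hire the same first $n-1$
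workers in the same order. By locality, $H(u)$ then depends only on the last
letter of $u$ and the places where that letter occurs. In particular, all
words in which $j$ occurs only in the last place hire the same set, which we
call $S_j$.

Let a letter $i$ occur $c\ge1$ times in a word $u$ of length $n$, and let
$j\ne i$. We claim that $H(u)=S_j$. If $c=n$, persistent common top gives
$H(i^n)=H(i^{n-1}j)=S_j$. If $c<n$, let $v$ be $u$ with the letter $i$
deleted, and take a third institution $k$. Then
\[
H(u)=H(v\,i^c)=H(j\,k^{n-c-1}\,i^c)=H(i^c\,k^{n-c-1}\,j)=S_j .
\]
The first and third equalities are permutation independence, and the second
follows from the previous paragraph.

Given any two words of length $n$, choose $j$ different from both of their
first letters. By the claim both words hire $S_j$, which completes the
induction.

Beyond common top, persistence was used only for $c=n$. If choices depend on
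the past only through the available workers, the induction assumption gives
$H(i^n)=H(j^{n-1}i)$, which equals $S_j$ by the case $c=1$. Common top
therefore suffices for such rules. \hfill$\square$

\end{document}
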